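\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\newcommand{\C}{\mathbb{C}}

\title{A note on Chudnovsky's equations and the regular solids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Brezhnev proved that the four Chudnovsky equations and their counterparts
on tori are related by explicit algebraic and transcendental changes of
variable. We give a short proof that can be checked by hand. A substitution
$x=T^n$ moves the singular points of the four equations to the vertices of
the octahedron, tetrahedron, cube and icosahedron, and makes each equation
invariant under the rotations of its solid. Symmetry then identifies all of
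them with pullbacks of one hypergeometric equation.
\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{The four equations}
This note concerns the Fuchsian equations
\begin{align}
x(x^2-1)\,\Psi''+(3x^2-1)\,\Psi'+x\,\Psi&=0,\label{e1}\\
x(x^2+3x+3)\,\Psi''+(3x^2+6x+3)\,\Psi'+(x+1)\,\Psi&=0,\label{e2}\\
x(x-1)(x+8)\,\Psi''+(3x^2+14x-8)\,\Psi'+(x+2)\,\Psi&=0,\label{e3}\\
x(x^2+11x-1)\,\Psi''+(3x^2+22x-1)\,\Psi'+(x+3)\,\Psi&=0,\label{e4}
\end{align}
singled out by D.~and G.~Chudnovsky \cite{chud}. We index them by
$k=1,\dots,4$. Each has four parabolic singular points and is of the form
\begin{equation}\label{P}
(p\,\Psi')'+(x+A)\,\Psi=0,\qquad p=x^3+ax^2+bx.
\end{equation}
Let $\wp_k$ be the Weierstrass function with
$(\wp_k')^2=4p(\wp_k-a/3)$. Halphen's substitution $x=\wp_k(u)-a/3$ takes
the $k$th equation to its \emph{counterpart on the torus}, whose normal
form is (see Sect.~\ref{tori})
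\begin{equation}\label{torus}
\psi''=-\bigl\{\wp_k(2u)+B_k\bigr\}\,\psi,\qquad B_k=4A-\tfrac43a.
\end{equation}

Equations \eqref{e1}--\eqref{e4} are the Picard--Fuchs equations of
Beauville's six families of elliptic curves \cite{beauville}, and they have
modular parametrizations \cite{zagier}. Beukers \cite{beukers} listed their
reductions to a hypergeometric equation, which we take in the form
\begin{equation}\label{hyp}
J(J-1)\,Y''+\tfrac16(7J-4)\,Y'+\tfrac1{144}\,Y=0.
\end{equation}
This is Gauss' equation with parameters
$(\frac1{12},\frac1{12};\frac23)$. Its exponent differences at
$J=0,1,\infty$ are $\frac13,\frac12,0$. Brezhnev \cite[Theorem~1]{br}
showed that the eight equations \eqref{e1}--\eqref{e4}, \eqref{torus} can
all be transformed into one another explicitly.

\subsection{Motivation and results}
The difficulty in Brezhnev's theorem is the accessory parameter $A$, which
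the singular points and their exponents do not determine. The proof in
\cite{br} computes the $J$-invariants of Beauville's families, which are
rational functions of degree~$12$, and substitutes them one at a time into
\eqref{hyp}. The other routes known to us also go case by case. They use
Weierstrass models \cite{mr}, identities between modular forms
\cite{zagier}, or tables of Belyi maps followed by a computation of the
accessory parameter \cite{vf}.

Here we treat the four equations at once. Their accessory parameters obey
the single rule
\begin{equation}\label{rule}
(4n+2)\,A=(n+1)\,a,\qquad n=2,1,3,5\quad\text{for}\quad k=1,2,3,4.
\end{equation}
This rule says that, after the substitution $x=T^n$, the equation is given
by a M\"obius-invariant formula in its singular points. These points are
the vertices of a regular solid, and its symmetry leaves no accessory
parameter free. Thus we never have to compute a pullback of \eqref{hyp},
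and we use no elliptic surfaces, modular forms or monodromy groups.

To state the result, put
\[
W(t)=\frac{t\,(t+8)^3}{64\,(t-1)^3},\qquad R(w)=\frac{(4w-1)^3}{27\,w},
\]
and
\begin{equation}\label{Jk}
\begin{aligned}
J_1&=\frac{(x^4+14x^2+1)^3}{108\,x^2(x^2-1)^4},&\qquad
J_2&=W\bigl((x+1)^3\bigr),\\[1ex]
J_3&=R\bigl(W(x)\bigr),&
J_4&=-\frac{(x^4-228x^3+494x^2+228x+1)^3}{1728\,x\,(x^2+11x-1)^5}.
\end{aligned}
\end{equation}
Attach the function $F=J_k(x)$ to the $k$th equation, and the function
$F=J_k(\wp_k(u)-a/3)$ to its counterpart. In
\eqref{e1}--\eqref{e4} take $\psi=\sqrt p\,\Psi$ as the unknown.

\begin{theorem}\label{main}
Consider two of the eight equations \eqref{e1}--\eqref{e4}, \eqref{torus},
with independent variables $\xi,\eta$ and attached functions
$F,\widetilde F$.
\begin{enumerate}
\item[\rm(a)] Every branch $\eta=\varphi(\xi)$ of the relation
\begin{equation}\label{rel}
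F(\xi)=\widetilde F(\eta)
\end{equation}
transforms the second equation into the first. The solutions correspond
bijectively by $\psi=(\varphi')^{-1/2}\,\widetilde\psi\circ\varphi$.
\item[\rm(b)] The change is algebraic if both equations are among
\eqref{e1}--\eqref{e4}. For every other pair of distinct equations it is
transcendental.
\item[\rm(c)] These changes define an equivalence relation for which the
eight equations form one class, and integrating any one of them integrates
all the others. The solutions of each are
\begin{equation}\label{sol}
\psi=F^{1/3}(F-1)^{1/4}(F')^{-1/2}\,Y(F),
\end{equation}
where $Y$ runs over the solutions of \eqref{hyp}.
\end{enumerate}
\end{theorem}

The proof occupies Sects.~\ref{prelim}--\ref{trans}.
Section~\ref{six} is a supplement, which shows that the particular changes
listed in \cite{br} follow as well.

The tools are classical. The functions in Lemma~\ref{klein} are Klein's
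\cite{klein}, and so is their connection with the modular groups of levels
$3,4,5$. The potential $Q_V$ of Sect.~\ref{finite} is the parabolic
analogue of the one in Whittaker's conjecture \cite{whittaker}. Symmetry
was used to determine accessory parameters by Rankin \cite{rankin} and
Hempel \cite{hempel}, and for the tori $k=1,2$ by Keen, Rauch and Vasquez
\cite{krv}. The substitutions $x=T^2$ in \eqref{e1} and $x=T^3$ in
\eqref{e3} occur in \cite[Examples~3 and~4]{br}, as by-products of the
equivalences. Our contribution is the rule \eqref{rule} and its use to
derive the whole theorem from symmetry.

\section{Transformations and symmetries}\label{prelim}

\subsection{Substitutions}
The change $\psi=\sqrt f\,\Psi$ brings an equation $(f\Psi')'+g\Psi=0$ to
the normal form $\psi''=Q\psi$, with \emph{potential}
\begin{equation}\label{normal}
Q=\frac{f''}{2f}-\frac{(f')^2}{4f^2}-\frac gf.
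\end{equation}
We write $Q_1,\dots,Q_4$ for the potentials of \eqref{e1}--\eqref{e4}, and
$Q_0$ for that of \eqref{hyp}, for which $f=J^{2/3}(J-1)^{1/2}$.

Let $x=\varphi(z)$ be nonconstant. If $\psi''=Q\psi$, then
$(\varphi')^{-1/2}\,\psi\circ\varphi$ solves the normal equation with
potential
\begin{equation}\label{pull}
\varphi^*Q=(\varphi')^2\,Q\circ\varphi-\tfrac12\{\varphi,z\},\qquad
\{\varphi,z\}=\frac{\varphi'''}{\varphi'}
-\frac32\Bigl(\frac{\varphi''}{\varphi'}\Bigr)^2.
\end{equation}
We have $(\varphi\circ\chi)^*=\chi^*\varphi^*$. Since $\varphi$ has local
inverses, $\varphi^*$ is injective. By \eqref{pull}, the difference of two
potentials transforms as a quadratic differential. Under M\"obius maps so
does $Q\,dx^2$ itself.

Write a potential in the coordinate $s=x-x_0$ at a point $x_0$, or $s=1/x$
at infinity. It is \emph{regular} at the point if it is holomorphic at
$s=0$. It has \emph{exponent difference} $\theta$ if it equals
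$(\theta^2-1)/(4s^2)+O(1/s)$, and it is \emph{parabolic} if $\theta=0$.

\begin{lemma}\label{local}
Let $\varphi$ have local degree $e$ at $z_0$, and let $Q$ have exponent
difference $\theta$ at $\varphi(z_0)$. Then $\varphi^*Q$ has exponent
difference $e\theta$ at $z_0$. It is regular at $z_0$ if $e=1$ and $Q$ is
regular at $\varphi(z_0)$, and also if $e\ge2$ and $\theta=1/e$.
\end{lemma}

\begin{proof}
The first two claims follow from \eqref{pull}, because $\{\varphi,s\}$
equals $(1-e^2)/(2s^2)+O(1/s)$ and is holomorphic when $e=1$. For the last,
recall that a potential is $-\frac12$ times the Schwarzian derivative of
any ratio of independent solutions. As $1/e$ is not an integer, Frobenius'
method gives a ratio $\tau=s^{1/e}\cdot(\text{holomorphic unit})$ at
$\varphi(z_0)$. Then $\tau\circ\varphi$ is a local coordinate at $z_0$, so
its Schwarzian derivative is holomorphic.
\end{proof}

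\subsection{The equation of a finite set}\label{finite}
Let $V$ be a set of $N\ge2$ points of the Riemann sphere. Define
\begin{equation}\label{QV}
Q_V=-\frac1{4(N-1)}\sum_{\{v,v'\}\subset V}
\Bigl(\frac1{T-v}-\frac1{T-v'}\Bigr)^2,
\end{equation}
where the sum is over unordered pairs and $1/(T-\infty)$ means $0$. Let $f$
be a polynomial whose roots are simple and are the finite points of $V$.
The sum in \eqref{QV} equals
\[
N\sum_v\frac1{(T-v)^2}-\Bigl(\sum_v\frac1{T-v}\Bigr)^2
=-N\Bigl(\frac{f'}f\Bigr)'-\Bigl(\frac{f'}f\Bigr)^2,
\]
and therefore
\begin{equation}\label{hess}
Q_V=-\frac h{4f^2},\qquad h=(f')^2-\frac N{N-1}\,ff''.
\end{equation}
Up to a constant, $h$ is the Hessian of $f$ as a binary form of degree $N$.

\begin{lemma}\label{unique}
Let $G$ be a finite group of M\"obius maps that preserves $V$, and suppose
that every point of $V$ has a nontrivial stabilizer. Then there is exactly
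one $G$-invariant potential that is parabolic on $V$ and regular elsewhere,
namely $Q_V$.
\end{lemma}

\begin{proof}
The form $dT/(T-v)-dT/(T-v')$ is the only differential whose poles are
simple, lie at $v,v'$ and have residues $1,-1$. So $G$ permutes the squares
of these forms, and $Q_V$ is invariant. It is regular off $V$. It is
parabolic on $V$ because each point lies in $N-1$ pairs.

Let $Q$ be another such potential. Then $q=(Q-Q_V)\,dT^2$ is an invariant
quadratic differential with at most simple poles, all in $V$. A nontrivial
element of $G$ fixing $v\in V$ has a multiplier $\zeta\ne1$ there, and it
multiplies the polar term $c\,ds^2/s$ of $q$ by $\zeta$. Hence $c=0$, and
$q$ has no poles. A nonzero quadratic differential on the sphere has four
more poles than zeros, so $q=0$.
\end{proof}

\subsection{Klein's functions}
In each row of the following table, $V$ consists of $\infty$ and the roots
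of $f$, and $h$ is computed from \eqref{hess}.
\[
\begin{array}{l|c|l|l|r}
&m&f&h&c\\\hline
\text{tetrahedron}&3&T^3-1&T^4+8T&64\\
\text{octahedron}&4&T^5-T&T^8+14T^4+1&108\\
\text{icosahedron}&5&T^{11}+11T^6-T&
T^{20}-228T^{15}+494T^{10}+228T^5+1&-1728
\end{array}
\]
The next lemma is in \cite[Part~I, Ch.~II]{klein}, up to the choice of
coordinate. We include a proof for completeness.

\begin{lemma}\label{klein}
The set $V$ is the vertex set of the regular solid named, and
$K=h^3/(c\,f^m)$ is invariant under its rotation group $G$. The poles of
$K$ are the vertices and its zeros are the face centres. The local degree
of $K$ is $3$ over $0$, is $2$ over $1$, and is $1$ over every other finite
value.
\end{lemma}

\begin{proof}
Stereographic projection puts $T$ at height $(|T|^2-1)/(|T|^2+1)$ on the
unit sphere. The octahedron is evident. In the first row, project
$T/\sqrt2$ instead of $T$; the roots form an equilateral triangle at height
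$-\frac13$. In the third row the nonzero roots satisfy $T^5=\varrho^{-5}$
or $T^5=-\varrho^5$, where $\varrho=\frac12(1+\sqrt5)$. They form two
antipodal regular pentagons at heights $\mp1/\sqrt5$.

The vertices, face centres and edge midpoints, projected to the sphere, are
three orbits of $G$. Their stabilizers have orders $m,3,2$, and all other
orbits are free. Normalize the quotient map of the sphere by $G$ to take
the values $\infty,0,1$ on these three orbits. This map has all the stated
properties, so it remains to show that it is $K$.

The invariant differential $Q_V\,dT^2$ has $N$ double poles, hence $2N-4$
zeros. The solid has $2N-4$ faces, and every other orbit outside $V$ is
larger. So the roots of $h$ are simple and are the face centres, and the
quotient map is a constant multiple of $h^3/f^m$.

To find the constant, evaluate at an edge midpoint. In the three rows we
may take $T=1+\sqrt3$, $e^{\pi i/4}$ and $i$, which are fixed by the
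half-turns $(T+2)/(T-1)$, $i/T$ and $-1/T$. At these points, respectively,
\[
h=4f;\qquad h=-12,\quad f^4=-16;\qquad h=-12(1+2i)^5,\quad f=(1+2i)^3.
\]
In each case $h^3/f^m=c$.
\end{proof}

\section{Algebraic equivalence of the four equations}\label{alg}

\subsection{Passage to the regular solids}

\begin{lemma}\label{key}
Let $p$ in \eqref{P} have distinct roots, and let $(4n+2)A=(n+1)a$ for an
integer $n\ge1$. Then $x=T^n$ transforms \eqref{P} into the equation with
potential $Q_V$, where $V$ consists of $\infty$ and the roots of
\[
f=T^{2n+1}+aT^{n+1}+bT.
\]
\end{lemma}

\begin{proof}
The roots of $f$ are simple, so $N=2n+2$. Since $p(T^n)=T^{n-1}f$, the
equation becomes $(f\Psi_T)_T+g\Psi=0$ with
\[
g=n^2T^{n-1}(T^n+A)=\frac n{4n+2}\,f''.
\]
The last equality is the hypothesis on $A$. Now \eqref{normal} coincides
with \eqref{hess}, because $\frac12-\frac n{4n+2}=\frac N{4(N-1)}$.
\end{proof}

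The lemma applies to all four equations:
\[
\begin{array}{c|c|c|c|l|l}
k&(a,b,A)&n&(4n+2)A=(n+1)a&f&V\\\hline
1&(0,-1,0)&2&0&T^5-T&\text{octahedron}\\
2&(3,3,1)&1&6&(T+1)^3-1&\text{tetrahedron}\\
3&(7,-8,2)&3&28&(T^3-1)(T^4+8T)&\text{cube}\\
4&(11,-1,3)&5&66&T^{11}+11T^6-T&\text{icosahedron}
\end{array}
\]
The cube appears as the vertices of the tetrahedron of Lemma~\ref{klein}
together with its face centres.

\subsection{Reduction to the hypergeometric equation}

\begin{proposition}\label{red}
For $k=1,\dots,4$ we have $J_k^*Q_0=Q_k$.
\end{proposition}

\begin{proof}
Take $n$ and $V$ from the last table, and put $\Phi(T)=J_k(T^n)$. We claim
that
\begin{enumerate}
\item[(i)] the set of poles of $\Phi$ is $V$, and $\Phi$ is invariant under
a finite group $G$ of M\"obius maps in which every point of $V$ has a
nontrivial stabilizer;
\item[(ii)] the local degree of $\Phi$ is $3$ over $0$, is $2$ over $1$,
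and is $1$ over every other finite value.
\end{enumerate}
For $k=1,2,4$ this is Lemma~\ref{klein}, since $\Phi$ is Klein's function
of the solid (in the variable $T+1$ if $k=2$).

For $k=3$ we have $\Phi=R\circ K$, where $K=W(T^3)$ is the tetrahedral
function. Let $G$ be the tetrahedral group. The poles of $R$ are $\infty$
and $0$, so those of $\Phi$ are the vertices and face centres of the
tetrahedron. This gives (i). Next,
\[
R-1=\frac{(w-1)(8w+1)^2}{27w},\qquad R'=\frac{(4w-1)^2(8w+1)}{27w^2}.
\]
So, away from its poles, $R$ ramifies only at its triple zero $w=\frac14$
and at the double root $w=-\frac18$ of $R-1$. The remaining root $w=1$ of
$R-1$ is simple. Since $K$ has local degree $2$ over $1$ and is unramified
over $\C\setminus\{0,1\}$, we obtain (ii).

By (i), (ii) and Lemma~\ref{local}, the potential $\Phi^*Q_0$ is
$G$-invariant, parabolic on $V$ and regular elsewhere. Lemmas~\ref{unique}
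and~\ref{key} now give
\[
(T^n)^*J_k^*Q_0=\Phi^*Q_0=Q_V=(T^n)^*Q_k,
\]
and $(T^n)^*$ is injective.
\end{proof}

\section{Punctured tori and transcendental equivalence}\label{trans}

\subsection{The counterparts on tori}\label{tori}
Put $x=\wp(u)-a/3$ in \eqref{P}, with $\wp=\wp_k$. Since $4p=(\wp')^2$, the
equation becomes
\[
(\wp'\,\Psi_u)_u+4(x+A)\,\wp'\,\Psi=0.
\]
We use the standard identities $\wp'''=12\wp\wp'$ and
$\wp(2u)=\frac14(\wp''/\wp')^2-2\wp$ \cite[Ch.~XX]{ww}. By \eqref{normal}
the potential is
\[
6\wp-\bigl(\wp(2u)+2\wp\bigr)-4\bigl(\wp-\tfrac13a+A\bigr)=-\wp(2u)-B_k,
\]
which is \eqref{torus}. In the variable $2u$ this is Lam\'e's equation
$\psi''=-\frac14(\wp+B_k)\psi$ on a torus with one puncture. The
Weierstrass invariants and the constants $B_k$ are
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{c|cccc}
k&1&2&3&4\\\hline
(g_2,g_3)&(4,0)&(0,4)&\bigl(\frac{292}3,-\frac{4760}{27}\bigr)&
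\bigl(\frac{496}3,-\frac{11044}{27}\bigr)\\
g_2^3/(g_2^3-27g_3^2)&1&0&73^3/(2^4\,3^7)&2^8\,31^3/15^3\\
B_k&0&0&-\frac43&-\frac83
\end{array}
\]

\begin{remark}
The arXiv text of \cite[Sect.~4.3]{br} defines the counterparts by the same
substitution, but prints $\frac23$ and $\frac43$ for $B_3$ and $B_4$. The
calculation above corrects these two constants. Our values agree, after an
affine change of variable, with rows 3 and 4 of \cite[Table~3.2]{reiter}.
\end{remark}

\subsection{Proof of Theorem~\ref{main}}
By Proposition~\ref{red} and Sect.~\ref{tori}, each of the eight equations
has potential $F^*Q_0$, where $F$ is its attached function. Each $F$ takes
every value and has finitely many critical values, so \eqref{rel} has
locally invertible holomorphic branches. For any branch $\varphi$,
\[
\varphi^*\bigl(\widetilde F^*Q_0\bigr)
=(\widetilde F\circ\varphi)^*Q_0=F^*Q_0.
\]
This proves (a).

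The branches of the relations \eqref{rel} include the identity maps and are
closed under inversion and composition. So they define an equivalence
relation, and by (a) they carry a basis of solutions to a basis of
solutions. Formula \eqref{sol} is the transformation rule applied to the
solution $J^{1/3}(J-1)^{1/4}Y(J)$ of $\psi''=Q_0\psi$. This proves (c).

The first claim in (b) holds because the $J_k$ are rational. For the
second, we may assume that $\xi=u$ is the variable on the $k$th torus.
Since $\wp_k$ is a transcendental function, a function algebraic over both
$\C(u)$ and $\C(\wp_k(u))$ is constant. If the second equation is on the
sphere, then $\varphi$ is nonconstant and algebraic over $\C(\wp_k(u))$,
hence transcendental. If it is on another torus, then
$\varphi'=F'/(\widetilde F'\circ\varphi)$ is algebraic over
$\C(\wp_k(u))$, so an algebraic $\varphi$ would be affine. By (a) it would
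match the poles of the two potentials \eqref{torus}, and the two period
lattices would be similar. But the values of $g_2^3/(g_2^3-27g_3^2)$ in the
table are distinct. \qed

\section{Automorphisms and Beauville's invariants}\label{six}
The changes listed in \cite{br} are components of the curves obtained by
equating two of the following invariants \cite[Sect.~2.4]{br}, and their
lifts to the tori. With $t=(x+1)^3$, $w=4x^2(1-x^2)$ and $y=x+11-1/x$, the
invariants are
\begin{alignat*}{2}
J_{\rm I}&=\frac{(x+1)^3(x+3)^3(x^2+3)^3}{64\,x^3(x^2+3x+3)^3}=W(t)
&\qquad&(k=2),\\
J_{\rm II}&=\frac{4\,(x^4-x^2+1)^3}{27\,x^4(x^2-1)^2}=R(1/w)&&(k=1),\\
J_{\rm III}&=-\frac{(x^4+12x^3+14x^2-12x+1)^3}{1728\,x^5(x^2+11x-1)}
=-\frac{(y^2-10y+5)^3}{1728\,y}&&(k=4),\\
J_{\rm IV}&=\frac{(x+2)^3((x+2)^3-24x)^3}{1728\,x^3(x+8)(x-1)^2}
=R\Bigl(\frac{x^3(x+8)}{64(x-1)}\Bigr)&&(k=3),\\
J_{\rm V}&=\frac{(16x^4-16x^2+1)^3}{108\,x^2(x^2-1)}=R(w)&&(k=1),\\
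J_{\rm VI}&=\frac{(x+1)^3(9(x+1)^3-8)^3}{64\,x\,(x^2+3x+3)}
=W\Bigl(\frac t{t-1}\Bigr)&&(k=2).
\end{alignat*}

\begin{proposition}
Each of these six functions pulls $Q_0$ back to the indicated $Q_k$. Hence
it may replace $J_k$ on either side of \eqref{rel} in
Theorem~\textup{\ref{main}(a)}.
\end{proposition}

\begin{proof}
We have $J_{\rm I}=J_2$. Write $p=x(x-\alpha)(x-\beta)$. Translation of $u$
by a half-period preserves \eqref{torus}. For the half-period lying over
$x=\alpha$, the addition formula for $\wp$ shows that it acts on $x$ by
\[
\sigma(x)=\alpha\,\frac{x-\beta}{x-\alpha}.
\]
So $\sigma^*Q_k=Q_k$, and $J_k\circ\sigma$ also pulls $Q_0$ back to $Q_k$.
This gives three more of the six functions.
\begin{itemize}
\item For $k=1$ and $\alpha=1$ we have
$\sigma^4+14\sigma^2+1=16(x^4-x^2+1)/(x-1)^4$ and
$\sigma^2-1=4x/(x-1)^2$. Hence $J_1\circ\sigma=J_{\rm II}$.
\item For $k=3$ and $\alpha=1$ we have $(\sigma+8)/(\sigma-1)=x$, so
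$W(\sigma)=x^3\sigma/64$. Hence $J_3\circ\sigma=J_{\rm IV}$.
\item For $k=4$ we have $J_4=-(y^2-250y+3125)^3/(1728\,y^5)$ and
$y\circ\sigma=(\alpha-\beta)^2/y=125/y$. Hence
$J_4\circ\sigma=J_{\rm III}$.
\end{itemize}

A potential with three singular points is determined by its exponent
differences, since a quadratic differential with at most three simple poles
is zero. By Lemma~\ref{local}, $R^*Q_0$ is singular only at $0,1,\infty$,
with differences $0,\frac12,0$. It is therefore invariant under
$w\mapsto1/w$, and the claim for $J_{\rm V}$ follows from that for
$J_{\rm II}$.

Similarly, $W-1=(t^2-20t-8)^2/(64(t-1)^3)$, and by the Riemann--Hurwitz
formula $W$ ramifies only over $0,1,\infty$. So $W^*Q_0$ is singular only
at $0,1,\infty$, with differences $\frac13,0,0$. It is invariant under
$t\mapsto t/(t-1)$, and the claim for $J_{\rm VI}$ follows from that for
$J_{\rm I}$.
\end{proof}

\begin{example}
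The two exceptional curves of \cite[Sect.~3.2]{br} are
\[
x^2-x^4=\frac{16\,(z-1)}{z^3(z+8)},\qquad
(x+1)^3=\frac{(z+2)^3}{(z+8)(z-1)^2}.
\]
The first equates the arguments of $R$ in $J_{\rm II}(x)$ and
$J_{\rm IV}(z)$, so it transforms \eqref{e1} into \eqref{e3}. Applying $W$
to the second gives $J_{\rm I}(x)=J_{\rm IV}(z)$, so it transforms
\eqref{e2} into \eqref{e3}. Now put $z=\wp_3(\widetilde u)-\frac73$, with
$x=\wp_1(u)$ in the first curve and $x=\wp_2(u)-1$ in the second. This
gives the mutual covers of tori studied in \cite[Sect.~5.1]{br}.
\end{example}

\section{Concluding remarks}
Remark~2 of \cite{br} asks why every irreducible component of a curve
obtained by equating two invariants gives an equivalence. The proof of
Theorem~\ref{main}(a) answers this, since it applies to each branch
separately. The genera of the components, and the theta-function forms of
the covers, are further results of \cite{br}. The equivalence theorem does
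not depend on them, and we have not rederived them.

The dodecahedron is the one regular solid that does not occur. The set $V$
of Lemma~\ref{key} has $2n+2$ points and a symmetry of order $n$. Twenty
vertices would require a symmetry of order $9$, which the dodecahedron does
not have.

\end{document}
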